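\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Convergence and Band-Edge Divergence of the Many-Body Expansion for the Exchange-Correlation Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The perturbation series for the dynamic exchange-correlation kernel is analyzed to all orders for three-dimensional lattice insulators. For short-range interactions it is proved to converge, uniformly in the number of cells $V$, at every frequency off the Kohn-Sham continuum. The radius of convergence is at least proportional to the distance from the continuum. At the gap $E_g$ the $n$-th order has no pole but grows as $(V\Delta)^n$ with an explicit coefficient, where $\Delta$ is the exchange discontinuity. This law holds for the Coulomb interaction as well. In the infinite crystal with short-range interactions the $n$-th order diverges as $(E_g-\omega)^{1/2-n}$. Truncated kernels generate noncausal poles already at couplings of order $1/V$.
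\end{abstract}

\maketitle

Time dependent density functional theory (TDDFT)\cite{RG} reduces the calculation of electronic excitations to the search for one two-point function, the exchange-correlation (xc) kernel $f_{xc}$. The density response function $\chi$ follows from the Kohn-Sham (KS) susceptibility $\chi_S$ through\cite{PGG}
\begin{equation}
\chi^{-1}(\omega)=\chi_S^{-1}(\omega)-f(\omega),
\label{dyson}
\end{equation}
where $f$ is the sum of the bare interaction and $f_{xc}$. The systematic way to construct $f$ is an expansion in the interaction at fixed density,\cite{GL,TP} which begins with the exact-exchange kernel. Its use for optical spectra presupposes that the expansion makes sense in a solid.

Tokatly, Stubner and Pankratov (TSP)\cite{TSP} asserted that the poles at KS transition energies cancel in every order of this expansion, and demonstrated it for ladder graphs. They also argued that what remains may diverge with the volume $V$, because of a denominator which they estimated as $V^{-1/3}$. In first order the resonant kernel is known explicitly\cite{GS,TP} and is proportional to the discontinuity of the exchange potential. Other work has identified the part of $f_{xc}$ that opens the gap,\cite{STP,Bruneval} its $1/q^2$ singularity,\cite{Ghosez} and its poles at double excitations\cite{Maitra} and at zeros of $\chi_S$.\cite{HvB,Woods} Explicit studies of the series, including recent ones,\cite{ElSahili} are confined to low orders or to models. On the rigorous side, imaginary-time correlation functions of gapped lattice fermions are analytic in a weak interaction, uniformly in the volume.\cite{GMP,DRS} The decay rates proved in Ref.~\onlinecite{DRS} give access to real frequencies only below half the KS gap, and these works treat neither $\chi^{-1}$ nor the constraint on the density. To our knowledge it has remained open whether the series for $f$ converges in a crystal, and how its higher orders depend on $V$.

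In this paper we answer both questions for lattice insulators, keeping all graphs. Result I is an elementary preliminary, which proves the cancellation of KS poles and shows when it fails. Result II establishes convergence uniformly in $V$ for short-range interactions. Result III gives the exact divergence of every order at the band edge.

We start with spinless fermions on a finite lattice,
\begin{equation}
H_\lambda=\sum_{xy}h_{xy}\psi_x^\dagger\psi_y+\lambda\hat W+\hat u_\lambda,
\qquad
\hat W=\frac12\sum_{xy}w_{xy}\psi_x^\dagger\psi_y^\dagger\psi_y\psi_x .
\end{equation}
Here $h$ is the KS Hamiltonian, $w$ is real and symmetric, and $\hat\varphi=\sum_x\varphi_x\hat n_x$ for any function $\varphi$. The potential $u_\lambda=\sum_{n\ge1}\lambda^nu^{(n)}$ keeps the ground state density fixed. Constants have no effect, so potentials and inverse operators are restricted to functions with zero sum. If the KS ground state $\Psi_0$ is nondegenerate and $\chi_S(0)$ is invertible, as we assume, the implicit function theorem gives a unique analytic $u_\lambda$ near $\lambda=0$. With $\chi=\chi_S+\sum_{n\ge1}\lambda^n\chi^{(n)}$ and $f=\sum_{n\ge1}\lambda^nf^{(n)}$, Eq.~(\ref{dyson}) gives
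\begin{equation}
f^{(n)}=\sum_{j=1}^n(-1)^{j-1}\sum_{n_1+\dots+n_j=n}
\chi_S^{-1}\chi^{(n_1)}\chi_S^{-1}\cdots\chi^{(n_j)}\chi_S^{-1},
\label{fn}
\end{equation}
where all $n_i\ge1$. This is the sum of the $n$-th order graphs of TSP.

Let $\omega_0>0$ be an excitation energy of $H_0$. Its eigenspace may contain states with any number of electron-hole (e-h) pairs. Let $A$ map a state $\Psi$ of this space to its transition density $\langle\Psi_0|\hat n_x|\Psi\rangle$. We call the kernel of $A$ dark (d) and its orthogonal complement bright (b).

\medskip\noindent
\textbf{Result I.} \emph{Suppose that $\chi_S^{-1}$ is bounded near $\omega_0$. If there are no dark states, every $f^{(n)}$ is regular at $\omega_0$. In general $f^{(n)}$ has a pole of order at most $n-1$. If $\hat W+\hat u^{(1)}$ couples a dark state to a bright one, $f^{(2)}$ does have a pole.}
\medskip

To prove this, choose an analytic orthonormal basis of the invariant subspace of $H_\lambda$ that emerges from the eigenspace.\cite{Kato} Then
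\[
\chi=\chi_r+A(\omega-\Omega)^{-1}A^\dagger ,
\]
where $A(\lambda)$, the excitation matrix $\Omega(\lambda)=\omega_0+\lambda\Omega'+\dots$ and $\chi_r(\lambda,\omega)$ are analytic near $(0,\omega_0)$. Adjoints are continued from real $\lambda$. The block $\Omega'_{\rm bd}$ is the matrix of $\hat W+\hat u^{(1)}$ between bright and dark states. Define
\[
B=\begin{pmatrix}\chi_r&A_{\rm b}\\A_{\rm b}^\dagger&\Omega_{\rm bb}-\omega\end{pmatrix},
\qquad
Y=\begin{pmatrix}A_{\rm d}\\ \Omega_{\rm bd}\end{pmatrix}=O(\lambda).
\]
By block inversion, $\chi^{-1}$ is the upper left block of
\begin{equation}
B^{-1}+B^{-1}Y\left(\Omega_{\rm dd}-\omega-Y^\dagger B^{-1}Y\right)^{-1}Y^\dagger B^{-1}.
\label{block}
\end{equation}

The matrix $B$ is invertible at $(0,\omega_0)$. Indeed, let $(\varphi,\Psi)$ be a null vector, so that $A_{\rm b}^\dagger\varphi=0$ and $\chi_r\varphi+A_{\rm b}\Psi=0$. Since $A_{\rm b}$ is injective, $\Psi=A_{\rm b}^\dagger\varphi'$ for some $\varphi'$. Then $\chi_S(\omega)[\varphi+(\omega-\omega_0)\varphi']\to0$ as $\omega\to\omega_0$. Boundedness of $\chi_S^{-1}$ forces $\varphi=0$, and hence $\Psi=0$.

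Thus $B^{-1}$ is analytic in both variables, which settles the case without dark states. The second term of Eq.~(\ref{block}) is $O(\lambda)[\omega_0-\omega+O(\lambda)]^{-1}O(\lambda)$, which gives the bound on the pole order. The residue of $f^{(2)}$ is $ZZ^\dagger$, where $Z$ is the upper component of $B^{-1}\partial_\lambda Y$ at $(0,\omega_0)$. The lower row of $B$ gives $A_{\rm b}^\dagger Z=\Omega'_{\rm bd}$, so $Z\ne0$ if $\Omega'_{\rm bd}\neq0$. This proves Result I. The exceptional pole is the resonant case of the mechanism found by Maitra \emph{et al.}\cite{Maitra}

Let us now consider a crystal of $V=L^3$ cells with periodic boundary conditions and large $L$. The matrices $h$, $w$ and the potential $u_\lambda$ are lattice periodic, and $h$ has finite range. Let $P$ and $Q=1-P$ project on the occupied and empty bands. We make two assumptions.

(a) There is a gap $E_g>0$. The valence band maximum and the conduction band minimum are attained only at $k=0$, each by a single band with definite curvature.

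(b) The bonds with $P_{xy}\ne0$ connect the infinite lattice.

\noindent
The interaction is called short-ranged if it decays exponentially. It is called Coulombic if its Fourier transform $w(p)$ is continuous for $p\neq0$, $\|w(p)\|\le C|p|^{-2}$, and $w(0)$ is a fixed finite matrix (neutralizing background). Constants $C,c>0$ may change from line to line but never depend on $L$.

The natural scale for $\chi$ is set by the KS structure factor $\mathcal S$,
\begin{equation}
\langle\varphi,\mathcal S\varphi\rangle
={\rm Tr}\,P\varphi^*Q\varphi={\rm Tr}\,Q\varphi^*P\varphi
=\frac12\sum_{xy}|P_{xy}|^2|\varphi_x-\varphi_y|^2
\ge c\sum_{h_{xy}\ne0}|\varphi_x-\varphi_y|^2 .
\label{S}
\end{equation}
The inequality follows from (b), because every hopping bond can be bridged by a path of bounded length on which $|P_{xy}|\ge c$. We write $\bar\chi=\mathcal S^{-1/2}\chi\mathcal S^{-1/2}$ and $\bar f=\mathcal S^{1/2}f\mathcal S^{1/2}$. One eigenvalue of $\mathcal S(q)$ vanishes as $q^2$, so a bounded $\bar f$ accommodates the known $1/q^2$ singularity.\cite{Ghosez} Let $d(\omega)$ be the distance from $\omega$ to the two real half-lines $|\omega|\ge E_g$.

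\medskip\noindent
\textbf{Result II.} \emph{Let $w$ be short-ranged and fix $\omega_{\max}$. There are constants $c,C$ such that, for all complex $\omega$ with $|\omega|\le\omega_{\max}$ and $Vd\ge E_g$,}
\begin{equation}
\|\bar f^{(n)}(\omega)\|\le C\,d^{-3}\,(c\,d)^{-n}\qquad(n\ge1).
\label{conv}
\end{equation}
\emph{For real $\omega$ the factor $d^{-3}$ can be omitted. The series converges for $|\lambda|<cd$, and for real $\lambda$ its sum is the exact kernel.}
\medskip

We first treat the strip $|{\rm Re}\,\omega|<E_g$ and then leave it by interpolation. In this proof $E_g=1$, the zero of energy is at midgap, and without loss of generality $\omega_{\max}\ge2$. We have
\[
-\langle\varphi,\chi_S\varphi\rangle=\sum_{i\ \rm empty}\ \sum_{j\ \rm occupied}
\left[\frac{|\varphi_{ij}|^2}{\varepsilon_i-\varepsilon_j-\omega}
+\frac{|\varphi_{ji}|^2}{\varepsilon_i-\varepsilon_j+\omega}\right].
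\]
In the strip all terms have a nonnegative real part. In one of the two sums the denominators are bounded and have real part at least 1. Hence Eq.~(\ref{S}) gives
\begin{equation}
-{\rm Re}\,\bar\chi_S(\omega)\ge c\qquad(|{\rm Re}\,\omega|<1,\ |\omega|\le\omega_{\max}).
\label{lower}
\end{equation}

We introduce an imaginary-time propagator with an auxiliary complex parameter $s$,
\[
G_s(\tau)=e^{-s|\tau|}\times
\begin{cases}Qe^{-\tau h},&\tau>0,\\-Pe^{-\tau h},&\tau\le0.\end{cases}
\]
The physical value is $s=0$. On the line ${\rm Re}\,s=-(1-\delta)/2$, with $0<\delta\le1$ and $V\delta\ge1/2$,
\begin{equation}
\int d\tau\,\max_x\sum_y|G_s(\tau)_{xy}|\le\frac C\delta,
\qquad
\int d\tau\,\max_x\sum_y|G_s(\tau)_{xy}|^2\le C .
\label{G}
\end{equation}
For the first bound let $F(k)$ be the Fourier transform of $e^{|\tau|/2}G_0(\tau)$ on the infinite lattice, and let $T=1+|\tau|$. By (a), the edge bands are analytic and quadratic near $k=0$, and all other contributions are exponentially small in $T$. Therefore $\|\partial_k^jF\|\le CT^{j/2}e^{-cT|k|^2}$ for $j\le2$. The Schwarz inequality and Parseval's identity give
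\[
\sum_{\bf R}\|F_{\bf R}\|\le CT^{3/4}\,\|(1-T^{-1}\nabla_k^2)F\|_{L^2}\le C .
\]
Periodization does not increase this sum, and the remaining factor $e^{-\delta|\tau|/2}$ integrates to $4/\delta$. The second integral in Eq.~(\ref{G}) is at most $CV^{-1}\sum_k(\delta+|k|^2)^{-1}\le C[1+(V\delta)^{-1}]$.

For the moment we take the perturbation to be $\lambda\hat W+\hat u$ with an independent periodic $u$, and put $\epsilon=|\lambda|+\max|u|$. We use the standard tree formula for fermions.\cite{tree,GMP} It states that the connected average of $N$ even monomials is a sum over all sets of $N-1$ propagators that join them into a tree. Up to a sign, each term is the product of these propagators times a probability average of $\det[(e_i\cdot e_j)G_s]$. This is the determinant of the remaining contractions, with a unit vector $e_i$ attached to the $i$-th monomial.

By Wick's theorem the determinant is a Fermi-sea expectation value of creation and annihilation operators for the normalized orbitals $\delta_x\otimes e_i$. These operators are separated by factors $e^{-\tau\mathcal H_s}$ with $\tau\ge0$, where $\mathcal H_s$ gives each electron and hole the energy $|\varepsilon|+s$. All factors have norm at most one, so $|\det|\le1$ (compare Ref.~\onlinecite{PS}). With at most four legs per vertex there are at most $16^{N-1}N^{N-2}\le C^NN!$ trees. By Eq.~(\ref{G}), summing over the positions and times of all vertices but one costs $C/\delta$ per tree line.

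For $s=0$ it follows that the $n$-th order of the density is bounded by $C(C\epsilon)^n$. The density is thus analytic and bounded in a fixed neighborhood of $(\lambda,u)=0$. Its derivative with respect to $u$ is the static $\chi_S$ at $q=0$, whose inverse is uniformly bounded by Eqs.~(\ref{S}) and (\ref{lower}). The implicit function theorem then gives an analytic $u_\lambda$ with $\epsilon\le C|\lambda|$ in a disc independent of $L$.

Next let $J=\sum\alpha_{xy}\psi_x^\dagger\psi_y$, with $|\alpha_{xy}|\le1$ on the hopping bonds and zero elsewhere, and let $J'$ be a single such bond operator. Denote by $K_n(t;s)$ the $n$-th order of their connected time-ordered correlator, computed with $G_s$. In every connected graph $J$ lies on a fermion loop. Removing it leaves a connected graph with $n+1$ vertices and two free legs, which can be chosen in at most $(2n+1)^2$ ways. The two lines attached to $J$, summed over its position and time, are bounded by a constant, by the Schwarz inequality and the second bound in Eq.~(\ref{G}). To the rest we apply the tree formula, replacing the free legs by Grassmann sources to keep the monomials even. Only $n$ tree lines occur, so
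\begin{equation}
\int dt\,|K_n(t;s)|\le C(C\epsilon/\delta)^n
\qquad\text{for }\ {\rm Re}\,s=-(1-\delta)/2 .
\label{K}
\end{equation}

The parameter $s$ now lets us use the fact that a neutral excitation contains two particles. (Counting lines by an auxiliary complex parameter is in the spirit of Ref.~\onlinecite{Spencer}.) For $|{\rm Re}\,\omega|\le1-\delta$ define
\[
\Phi(s)=-\int dt\,e^{\omega t+2s|t|}K_n(t;s).
\]
Then $\Phi(0)$ is the $n$-th order of the response function $\chi_{JJ'}(\omega)$. A graph depends on $s$ only through $e^{-s\Lambda}$, where $\Lambda$ is the total duration of its fermion lines. Every instant between $0$ and $t$ is crossed by a nonzero even number of lines, so $\Lambda\ge2|t|$.

In the half-plane ${\rm Re}\,s\ge-(1-\delta)/2$ we therefore have
\[
\left|e^{\omega t-s(\Lambda-2|t|)}\right|\le e^{(1-\delta)\Lambda/2}.
\]
The propagators $G_0$ supply the decay $e^{-\Lambda/2}$, and the product is integrable over the times of a connected graph. Thus $\Phi$ is analytic and bounded in the half-plane, with a bound that may depend on $n$ and $L$. By the Phragm\'en-Lindel\"of principle, $|\Phi(0)|$ does not exceed the supremum of $|\Phi|$ on the boundary line. There $|e^{\omega t+2s|t|}|\le1$, and Eq.~(\ref{K}) gives $|\Phi(0)|\le C(C\epsilon/\delta)^n$.

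Since the phases $\alpha_{xy}$ are arbitrary, this bounds the absolute column sums of the bond-bond response matrix. Exchanging the two probes bounds its row sums, and hence its operator norm. We return to densities with the continuity equation. The operator
\[
J_\varphi=[H,\hat\varphi]=\sum_{xy}h_{xy}(\varphi_y-\varphi_x)\psi_x^\dagger\psi_y
\]
does not depend on $\lambda$ or $u$. Because densities commute, the spectral representation gives
\[
\omega^2\langle\varphi,\chi(\omega)\varphi'\rangle
=\chi_{J_\varphi^\dagger J_{\varphi'}}(\omega)-\chi_{J_\varphi^\dagger J_{\varphi'}}(0).
\]
With Eq.~(\ref{S}), the $n$-th order of $\bar\chi$ is bounded by $C(C\epsilon/\delta)^n$ for $|\omega|\ge1/4$. The maximum principle extends this to $|\omega|<1/4$. Setting $u=u_\lambda$, summing over $n$ and using Eq.~(\ref{lower}), we obtain
\begin{equation}
\|\bar\chi-\bar\chi_S\|\le C|\lambda|/\delta,\qquad\|\bar\chi^{-1}\|\le C
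\qquad(|\lambda|\le c\delta,\ |{\rm Re}\,\omega|\le1-\delta),
\label{strip}
\end{equation}
with both operators analytic in $\lambda$.

These sums are the exact quantities. By Theorem 3 of Ref.~\onlinecite{DRS}, an even perturbation of a gapped finite-range $h$ leaves the ground state simple and gapped if its local norm is below a threshold independent of $L$. The exact density, and the exact $\chi$ at imaginary $\omega$, are therefore real-analytic in $(\lambda,u)$ on a fixed ball. They coincide with their convergent Taylor series, and analyticity in $\omega$ extends the identity to the strip.

It remains to treat frequencies above the continuum. For real $\lambda$, commutativity of the densities gives
\[
-\omega\langle\varphi,\chi(\omega)\varphi\rangle=\int\frac{d\nu(E)}{E-\omega}
\]
with a positive measure $\nu$. Taking the imaginary part and using $|E-\omega|^2\le(1+E^2)(1+|\omega|^2)$, we find for ${\rm Im}\,\omega>0$
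\[
|\omega|\,|\langle\varphi,\chi(\omega)\varphi\rangle|
\ge\frac{{\rm Im}\,\omega}{1+|\omega|^2}\,
\bigl[-{\rm Re}\,\langle\varphi,\chi(i)\varphi\rangle\bigr].
\]
By Eqs.~(\ref{lower}) and (\ref{strip}) the bracket is at least $c\langle\varphi,\mathcal S\varphi\rangle$ for $|\lambda|\le\lambda_0$, with a small fixed $\lambda_0$. In the variable $\zeta=(\omega-i)/(\omega+i)$ this implies $\|\bar\chi^{-1}\|\le C(1-|\zeta|)^{-2}$.

We now use Bernstein's argument for separately analytic functions.\cite{Siciak} Expand in Chebyshev polynomials on $[-\lambda_0,\lambda_0]$,
\[
\bar\chi^{-1}=\sum_{j\ge0}\beta_j(\zeta)\,T_j(\lambda/\lambda_0).
\]
Each $\beta_j$ is analytic for $|\zeta|<1$ and bounded by $C(1-|\zeta|)^{-2}$. The disc $|\zeta|\le1/5$ lies in $|{\rm Re}\,\omega|\le1/2$, $|\omega|\le3/2$. There Eq.~(\ref{strip}) holds for complex $|\lambda|\le2\lambda_0$ if $\lambda_0$ is small enough, and so $\|\beta_j\|\le C2^{-j}$.

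For $|\zeta|=1-\eta>1/5$, Hadamard's three-circles theorem with radii $1/5$, $1-\eta$ and $1-\eta/2$ gives
\[
\|\beta_j(\zeta)\|\le C\eta^{-2}\,2^{-j\eta/4}.
\]
Also $|T_j(\lambda/\lambda_0)|\le2^{j\eta/8}$ for complex $|\lambda|\le c\eta$. In this disc $\bar\chi^{-1}$ is therefore analytic and bounded by $C\eta^{-3}$, and $\eta\ge c\,{\rm Im}\,\omega$ for $|\omega|\le\omega_{\max}$. The lower half-plane follows by taking adjoints. Finally, every $\omega$ satisfies $1-|{\rm Re}\,\omega|\ge d/2$ or $|{\rm Im}\,\omega|\ge d/2$. Cauchy's estimate in $\lambda$ gives Eq.~(\ref{conv}) and completes the proof of Result II.

We turn to the band edge, which lies in the sector $q=0$. There $\chi$ and $f$ are matrices in the site index $\alpha$ of the unit cell. Let $\phi_c$ and $\phi_v$ be the normalized Bloch vectors of the two edge states. We assume that the transition is bright, that is, the vector $a_\alpha=\phi_v^*(\alpha)\phi_c(\alpha)$ is not zero. Let $E(k)=E_g+\frac12k\cdot M^{-1}k+\dots$ be the lowest transition energy. In the infinite crystal $X=-\chi_S(E_g-0)$ is finite, and it is positive definite by Eq.~(\ref{lower}). We put
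\[
b=X^{-1}a,\qquad\kappa=a^\dagger X^{-1}a>0,\qquad\gamma=\frac{\sqrt{\det2M}}{4\pi},
\]
\[
\Delta=\langle\phi_c|\sigma|\phi_c\rangle-\langle\phi_v|\sigma|\phi_v\rangle .
\]
Here $\sigma$ is the Hartree-Fock self-energy plus $u^{(1)}$, per unit coupling, in the infinite crystal. Thus $\Delta$ is the exchange discontinuity.

\medskip\noindent
\textbf{Result III.} \emph{Let $n\ge1$. For short-ranged or Coulombic $w$, locally uniformly in complex $z\ne\kappa$,}
\begin{equation}
\lim_{V\to\infty}V^{-n}f^{(n)}(E_g+z/V)=\frac{\Delta^n}{(z-\kappa)^{n+1}}\,bb^\dagger .
\label{edgeV}
\end{equation}
\emph{In particular $f^{(n)}(E_g)=-(-V/\kappa)^n[\Delta^nbb^\dagger/\kappa+o(1)]$. For short-ranged $w$ the infinite-volume limit of $f^{(n)}(E_g-\delta)$ exists for $0<\delta<E_g$, and as $\delta\to0$ it equals}
\begin{equation}
f^{(n)}(E_g-\delta)=\left[\gamma\binom{1/2}{n}\Delta^n\,bb^\dagger+o(1)\right]\delta^{1/2-n}.
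\label{edged}
\end{equation}
\smallskip

The case $n=1$, $z=0$ is the large-volume form of the resonant kernel of Refs.~\onlinecite{GS,TP}. For the proof we split the connected graphs for $\chi^{(n)}$ according to the time order of their vertices, counting $u^{(j)}$ as a vertex of order $j$. Constants may now depend on $n$.

Each interval between successive vertices cuts at least one e-h pair and yields an energy denominator. For $|\omega-E_g|\le E_g/2$ all denominators are bounded away from zero, except those of the form $\omega-E_{\rm pair}$ with exactly one pair. We call such cuts resonant and denote their inverse denominators by $R$. The electron and the hole on a resonant cut have the same momentum $k$.

We consider two regimes. In the first, $\omega=E_g+z/V$ with $z$ in a compact set excluding $0$, and we put $D=V$. In the second, $w$ is short-ranged, $\omega=E_g-\delta$ with $V\delta\ge E_g$, and we put $D=1/\delta$. In both,
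\begin{equation}
\max|R|\le CD,\qquad V^{-1}\sum_k|R|\le C .
\label{R}
\end{equation}
Let $\ell=1$ for short-ranged and $\ell=L$ for Coulombic $w$. Then $\|w(p)\|\le C\ell^2$, while $V^{-1}\sum_p\|w(p)\|\le C$.

The resonant cuts divide a graph into a chain of inner blocks between two end blocks, which contain the probes. Since the graph is connected and charge is conserved, an inner block is of one of two kinds. Either it is connected, or it consists of separate self-energy parts for the electron and the hole, one of which may be trivial. We call the second kind diagonal, because it conserves $k$.

Each interaction line carries a factor $1/V$. A connected inner block has one free momentum fewer than it has interaction lines. A self-energy part, an end block or a graph without resonant cuts has as many free momenta as interaction lines. For blocks of order $r$ this gives
\begin{equation}
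\text{connected: }O(\ell^{2r}/V),\qquad
\text{end: }O(\ell^{2r}),\qquad
\text{diagonal: }O(\ell^{2r-2}),
\label{blocks}
\end{equation}
provided that $u^{(j)}=O(\ell^{2j-2})$.

The gain of $\ell^{-2}$ in the last bound arises as follows. A diagonal block contains a vertex $u^{(j)}$ or an interaction line. If that line lies on a cycle, its momentum can be taken as a free one and is averaged. Otherwise it is a tadpole line and has momentum zero. The same argument bounds the graphs for the density. The bound on $u^{(j)}$ then follows by induction, since $u^{(j)}$ equals $-\chi_S^{-1}(0)$ applied to the $j$-th order density graphs that do not contain it.

We estimate the chain in the maximum norm over pair states. By Eqs.~(\ref{R}) and (\ref{blocks}), a connected block together with one adjacent $R$ costs $C\ell^{2r}$, and a diagonal block with its $R$ costs $C\ell^{2r-2}D$. The last $R$ is absorbed by the overall average over $k$. A graph with $j$ diagonal blocks is therefore $O(\ell^{2(n-j)}D^j)$. As $D\ge c\ell^2$, all graphs with $j<n$ are $O(\ell^2D^{n-1})$.

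If $j=n$, the end blocks are bare and each inner block is one insertion of $\sigma$. Among these terms, those in which some cut involves another pair of bands, or $k$ lies outside a fixed neighborhood $U$ of $0$, are $O(D^{n-1})$. Hence
\begin{equation}
\chi^{(n)}(\omega)=\frac1V\sum_{k\in U}
\frac{\Delta(k)^n\,a(k)a(k)^\dagger}{[\omega-E(k)]^{n+1}}+O(\ell^2D^{n-1}).
\label{main}
\end{equation}
Here $a(k)$ and $\Delta(k)$ are defined like $a$ and $\Delta$, at momentum $k$ and finite $L$. The function $\Delta(k)$ is uniformly bounded, and $\Delta(0)\to\Delta$, because the singularity of $w(p)$ is integrable.

In the first regime, $|\omega-E(k)|\ge cL^{-2}$ for $k\ne0$. These momenta contribute $O(L^{2n})$, and the remainder in Eq.~(\ref{main}) is $O(V^n/L)$. Therefore
\[
\chi_S\to-X+\frac{aa^\dagger}{z},\qquad
V^{-n}\chi^{(n)}\to\frac{\Delta^naa^\dagger}{z^{n+1}} .
\]
The limits are the Taylor coefficients in $\mu=\lambda V$ of $-X+aa^\dagger/(z-\mu\Delta)$. The inverse of this matrix is
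\begin{equation}
-X^{-1}-\frac{bb^\dagger}{z-\mu\Delta-\kappa}.
\label{inv}
\end{equation}
By Eq.~(\ref{fn}) we may pass to the limit in each coefficient of the inverse. This proves Eq.~(\ref{edgeV}) for $z\ne0,\kappa$.

To include $z=0$, write $\chi_S=\chi_r+aa^\dagger/z$, where $\chi_r\to-X$ uniformly for $|z|\le\kappa/2$. The rank-one inversion formula shows that $\chi_S^{-1}$ is regular in this disc for large $V$. The only excitation energy of $H_0$ in the disc is $E_g$, which is nondegenerate and bright. By Result I, $f^{(n)}$ is analytic in the whole disc. The maximum principle carries the convergence from its boundary to its interior.

In the second regime each graph, summed over bands, is a Riemann sum of a continuous function, so the limit $V\to\infty$ exists. Rescaling $k$ by $\sqrt\delta$ in Eq.~(\ref{main}) and using dominated convergence, we meet the integral
\[
\int\frac{d^3k}{(2\pi)^3}\,\frac1{(-\delta-\frac12k\cdot M^{-1}k)^{n+1}}
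=\gamma\binom{1/2}{n}\delta^{1/2-n}.
\]
The remainder in Eq.~(\ref{main}) is $O(\delta^{1-n})$. So are the terms with $j\ge2$ in Eq.~(\ref{fn}), because each $\chi^{(n_i)}$ is $O(\delta^{1/2-n_i})$. Since $\chi_S^{-1}\to-X^{-1}$, Eq.~(\ref{edged}) follows, and Result III is proved.

All assumptions are met, with $\Delta\ne0$, in a simple example. Take two sites per cell and let $h(k)$ have only the off-diagonal elements $-t(k)$ and $-t^*(k)$, where $t=1-\xi\sum_{j=1}^3e^{ik_j}$ and $\xi>0$ is small. Let $w=1$ between the two sites of a cell and $w=0$ otherwise. The bands are $\pm|t|$, and $|t|\ge1-\xi\sum_j\cos k_j$ gives (a). The off-diagonal element of $P$ is $t/(2|t|)=\frac12-\frac{i\xi}{2}\sum_j\sin k_j+O(\xi^2)$, which gives (b). The edge states are $(1,\pm1)/\sqrt2$, so $a\neq0$ and local potentials drop out of $\Delta$. The Fock term leaves $\Delta=\int d^3k\,(2\pi)^{-3}\,{\rm Re}\,t/|t|>0$.

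For $\Delta\ne0$, Eq.~(\ref{edged}) shows that the linear dependence on $d$ in Result II is optimal. A bound of the form (\ref{conv}) with $(cd^\theta)^{-n}$, $\theta<1$, and any fixed power of $d$ as prefactor would contradict it for large $n$. Equation (\ref{edgeV}) also corrects the estimate of TSP. Their denominator is the matrix element of $\chi_r^{-1}$ with the edge transition density, and it behaves as $-\kappa/V$ instead of $V^{-1/3}$. The $1/r$ tail on which their estimate rests does not act on this density, which is periodic and neutral in every cell.

Finally, we examine what happens when Eq.~(\ref{dyson}) is solved with the kernel truncated at order $N$. Let $\Delta\ne0$ and $\lambda=g/(V\Delta)$ with real $g\ne0$, and put $y=z-\kappa$. By Eqs.~(\ref{edgeV}) and (\ref{inv}), the approximate inverse response function tends to $-X^{-1}-bb^\dagger\sum_{n=0}^Ng^ny^{-n-1}$. Its determinant vanishes at the roots of
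\begin{equation}
y^{N+1}+\kappa\left(y^N+gy^{N-1}+\dots+g^N\right)=0 .
\end{equation}
For $N=1$, which is exact exchange, the roots are nonreal when $g>\kappa/4$. For $N\ge2$ the three lowest coefficients give $\sum_iy_i^{-2}=-g^{-2}<0$, so there are nonreal roots for every $g\ne0$. They occur in conjugate pairs. By Hurwitz's theorem, for all large $V$ the approximate $\chi$ then has a pole in the upper half-plane and violates causality. Poles of this type have been found numerically for exact exchange in atoms.\cite{HvB} Here they appear in every order, for Coulombic as well as short-ranged interactions.

Thus for weak short-range interactions the expansion of $f_{xc}$ is convergent and stable in the thermodynamic limit, both inside the gap and at any fixed broadening. At the band edge its terms have no KS poles, but the expansion parameter becomes $\lambda V\Delta/\kappa$. The leading terms in Eqs.~(\ref{edgeV}) and (\ref{edged}) are the same as those obtained by replacing $\chi(\omega)$ with $\chi_S(\omega-\lambda\Delta)$. The leading divergence of every order therefore comes from expanding the shift of the gap, which supports treating that shift separately and nonperturbatively.\cite{STP,Bruneval} We have not proved Result II or Eq.~(\ref{edged}) for Coulombic interactions, and the continuum problem remains open.

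\end{document}
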